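\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\RM{\mathbb{R}}\def\CM{\mathbb{C}}\def\HM{\mathbb{H}}\def\ZM{\mathbb{Z}}
\def\hh{\mathfrak{h}}\def\mm{\mathfrak{m}}\def\gg{\mathfrak{g}}\def\kk{\mathfrak{k}}
\def\dd{\mathfrak{d}}\def\qq{\mathfrak{q}}\def\uu{\mathfrak{u}}
\def\so{\mathfrak{so}}\def\su{\mathfrak{su}}\def\sp{\mathfrak{sp}}\def\spin{\mathfrak{spin}}
\def\Sym{\mathrm{Sym}}\def\tr{\mathrm{tr}}\def\ad{\mathrm{ad}}\def\SL{\mathrm{SL}}
\def\End{\mathrm{End}}\def\Hom{\mathrm{Hom}}
\def\L{\Lambda}\def\l{\lambda}\def\o{\omega}\def\la{\langle}\def\ra{\rangle}
\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}
\theoremstyle{definition}
\newtheorem{ere}[epr]{Remark}

\title{Representations with a unique invariant four-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

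\begin{abstract}
We classify the orthogonal representations without trivial summand of Lie algebras of compact type whose space of invariant four-forms has dimension at most one. We also give a lower bound for the dimension of this space which is attained exactly by the isotropy representations of symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of a remark of Kostant \cite{ko56}, also used by Heintze and Ziller \cite{hz}. An orthogonal representation $\mm$ of a Lie algebra $\hh$ of compact type is an $s$-representation, that is, the isotropy representation of a symmetric space, exactly when a Casimir element of $\hh$ is sent to zero in $\L^4\mm$. One therefore expects a symmetric space whenever
$$b(\mm):=\dim(\L^4\mm)^\hh$$
is small. Moroianu and Semmelmann \cite{ms} confirmed this for irreducible $\mm$ in three situations: when $b(\mm)=0$, and when $b(\mm)=1$ and $\hh$ is obtained by adding to some $\hh_0$ the $\uu(1)$ or the $\sp(1)$ given by a complex or quaternionic structure. They proved the converse for simple $\hh$, respectively $\hh_0$, and listed the representations in each of the three cases.

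We remove the assumptions on the shape of $\hh$ and on the type of $\mm$. Theorem \ref{bound} shows that if $\mm$ is irreducible and $\hh$ has $s$ simple or one-dimensional factors, then $b(\mm)\ge s-1$, with equality exactly for $s$-representations. This contains the three criteria and their converses. In particular, $b(\mm)=1$ always produces a symmetric space if $\hh$ is not simple.

For simple $\hh$ the condition $b(\mm)=1$ never produces one, so Cartan's list is of no help in finding the solutions. Our main result, Theorem \ref{main}, determines all of them. Besides the holonomy representations of $G_2$ and $\mathrm{Spin}(7)$, one finds the Cartan square of every adjoint representation of rank at least two, several other infinite families, the (half-)spin representations in dimensions $15,17,24,32,40$, and sporadic cases such as the $3875$-dimensional representation of $E_8$. In Theorem \ref{red} we drop irreducibility as well.

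The ingredients of Theorem \ref{bound} are classical. The uniqueness of invariant curvature tensors with values in an irreducible $\hh$ goes back to Cartan and Simons \cite{si}, and the equality case rests on the cohomology of symmetric spaces; for Grassmannians see also the appendix of \cite{ms26}. Other classifications of a similar kind are due to Dynkin \cite{dy}, for irreducible $\L^2$, and to Panyushev \cite{pa}, for free algebras $(\L\mm)^\hh$. Their conditions lead back to symmetric spaces. We are not aware of earlier work on the case $b(\mm)=1$ for general $\hh$.

Section \ref{count} contains two general constructions of a second invariant four-form, which leave only finitely many families. These are examined in Section \ref{cases}. Apart from standard theorems, we quote the tensor squares of six small representations of exceptional Lie algebras.

\section{A numerical characterization of $s$-representations}

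Let $\mm$ be a faithful orthogonal representation of $\hh\neq0$. We identify $\L^2\mm$ with $\so(\mm)\supset\hh$, so that $\la A,B\ra=-\frac12\tr(AB)$. Expanding in an orthonormal basis gives
\begin{equation}\label{tr}
\la A\wedge A,B\wedge B\ra=2\la A,B\ra^2-\tr(ABAB).
\end{equation}
The wedge product defines a linear map $\kappa:(\Sym^2\hh)^\hh\to(\L^4\mm)^\hh$. We call $\mm$ an {\em $s$-representation} if, for some invariant scalar product $B_\hh$, the rule $B_\hh(a,[u,v])=\la au,v\ra$ makes $\hh\oplus\mm$ a Lie algebra. By Kostant's criterion this happens if and only if $\ker\kappa$ contains a positive definite element (see \cite[Prop.~2.5]{ms}, whose proof does not use irreducibility).

Put $s(\hh):=\dim(\Sym^2\hh)^\hh$. If $\mm$ is irreducible, the center of $\hh$ has dimension at most one, so $s(\hh)$ is the number of simple or one-dimensional factors of $\hh$.

\begin{ath}\label{bound}
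If $\mm$ is the sum of $k$ non-trivial irreducible representations, then $b(\mm)\ge s(\hh)-k$. Equality holds if and only if $\mm$ is an $s$-representation.
\end{ath}
\begin{proof}
Suppose first that $k=1$. Let $\hh_1,\dots,\hh_s$ be the factors of $\hh$. They are mutually orthogonal in $\so(\mm)$. Put $\Omega_i=\sum a\wedge a$, where $a$ runs over an orthonormal basis of $\hh_i$. By Schur's Lemma $\sum a^2=-c_i\,\mathrm{id}$ with $c_i>0$, so \eqref{tr} gives
$$\la\Omega_i,\Omega_j\ra=-c_ic_j\dim\mm<0\qquad(i\ne j).$$
Let $\sum t_i\Omega_i=0$ be a non-trivial relation. The $t_i$ cannot take both signs, since otherwise $|\sum|t_i|\Omega_i|^2<|\sum t_i\Omega_i|^2$. Pairing the relation with $\Omega_j$ then shows $t_j\neq0$ for each $j$. Thus $\ker\kappa$ is zero or is spanned by a positive definite element.

In general, write $\mm=\bigoplus\mm_j$ and let $\hh^{(j)}$ be the image of $\hh$ in $\so(\mm_j)$. An element $T\in\ker\kappa$ is a quadrilinear form satisfying the Bianchi identity, and $T(u,v,\cdot,\cdot)=0$ if $u,v$ lie in different summands. Hence $T$ is the sum of its restrictions $T_j\in\Sym^2\hh^{(j)}$ to the $\mm_j$. By the first step $\dim\ker\kappa\le k$, which proves the inequality. If equality holds, we can choose all $T_j$ positive definite. The endomorphism $T$ of $\so(\mm)$ then has image $\bigoplus\hh^{(j)}$. This image is contained in $\hh$, so it equals $\hh$, and $T$ is positive definite.

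Conversely, let $\mm$ be an $s$-representation. Then $\gg=\hh\oplus\mm$ is semi-simple and $(\gg,\hh)$ is a sum of $k$ irreducible symmetric pairs, so $\dim\ker\kappa=k$. By a theorem of H.~Cartan \cite[Ch.~X]{ghv}, $(\L\mm)^\hh=H^*(\gg,\hh)$ is the tensor product of the image of $(\Sym\,\hh)^\hh$ with an exterior algebra on generators of odd degree at least $3$. Thus $\kappa$ is onto.
\end{proof}

\section{The classification}

We number the fundamental weights $\o_i$ as in Bourbaki. We write $\theta$ for the highest root and $V_\l$ for the irreducible complex representation with highest weight $\l$.

\begin{ath}\label{main}
Let $\mm$ be a faithful irreducible real representation of a Lie algebra $\hh\ne0$ of compact type. Then $b(\mm)=0$ if and only if $\mm$ is an $s$-representation and $s(\hh)=1$. Moreover, $b(\mm)=1$ if and only if, up to automorphisms of $\hh$, one of the following holds.
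\begin{enumerate}
\item $\mm$ is an $s$-representation and $s(\hh)=2$.
\item $\hh=\su(n)$ and $\mm$ is $\CM^n$ $(n\ne4)$, $\L^2\CM^n$ $(n\ge5)$ or $\Sym^2\CM^n$ $(n\ge3)$; or $(\hh,\mm)$ is $(\spin(10),\CM^{16})$ or $(E_6,\CM^{27})$.
\item $\hh$ is simple and $\mm\otimes\CM=V_\l$ appears in the table below.
\end{enumerate}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\hh$ & $\l$ & description\\ \hline\hline
any, of rank $\ge2$ & $2\theta$ & Cartan square of $\hh$\\ \hline
$\su(2)$ & $6\o_1,\ 8\o_1,\ 10\o_1$ & $\RM^7,\ \RM^9,\ \RM^{11}$\\ \hline
$\su(n)$, $n\ge5$ & $\o_2+\o_{n-2}$ & $\L^{2,2}_0\CM^n$\\ \hline
$\so(n)$, $n\ge5$ & $3\o_1,\ 4\o_1$ & $\Sym^3_0\RM^n,\ \Sym^4_0\RM^n$\\ \hline
$\so(n)$, $n\ge7$, $n\ne8,12$ & $e_1+e_2+e_3$ & $\L^3\RM^n$\\ \hline
$\so(n)$, $n\ge9$, $n\ne10$ & $e_1+\dots+e_4$ & $\L^4\RM^n$\\ \hline
$\sp(n)$, $n\ge3$ & $2\o_2$ & Cartan square of $\L^2_0\HM^n$\\ \hline
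$\sp(n)$, $n\ge4$, $n\neq4$ & $\o_4$ & $\L^4_0\HM^n$\\ \hline
$\su(2r),\ \sp(r)$; $r=3,4$ & $2\o_r$ & \\ \hline
$\su(2r),\ \sp(r)$; $r=6,8,10$ & $\o_r$ & $\L^r\CM^{2r},\ \L^r_0\HM^r$\\ \hline
$\so(2r)$, $r=6,8$ & $2\o_r$ & $\L^r_+\RM^{2r}$\\ \hline
$\spin(2r+1)$, $r=3,7,8$ & $\o_r$ & $\Sigma_7,\ \Sigma_{15},\ \Sigma_{17}$\\ \hline
$\spin(2r)$, $r=12,16,20$ & $\o_r$ & $\Sigma^+_{24},\ \Sigma^+_{32},\ \Sigma^+_{40}$\\ \hline
$G_2$ & $\o_1,\ 2\o_1$ & $\RM^7,\ \RM^{27}$\\ \hline
$F_4$ & $2\o_4$ & $\RM^{324}$\\ \hline
$E_7$ & $2\o_7,\ \o_6$ & $\RM^{1463},\ \RM^{1539}$\\ \hline
$E_8$ & $\o_1$ & $\RM^{3875}$\\ \hline
\end{tabular}
\end{center}
\end{ath}

\begin{ere}\label{zero}
The $s$-representations of simple Lie algebras are, up to automorphisms, the adjoint representations, $\RM^n$ and $\Sym^2_0\RM^n$ for $\so(n)$, $\L^2_0\HM^n$ and $\L^4_0\HM^4$ for the symplectic algebras, $\Sigma_9$, $\Sigma_{16}^+$, the real form of $\L^4\CM^8$, and $\RM^{26}$ for $F_4$ (cf.\ \cite[Thm.~3.1]{ms}). None of them occurs in the table. For its entries we thus only have to prove $b\le1$.
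\end{ere}

The statement on $b(\mm)=0$ and the case of non-simple $\hh$ follow from Theorem \ref{bound}. Until Section \ref{reducible} we assume that $\hh$ is simple.

\subsection{Representations with a complex structure}
If $\mm$ has an invariant complex structure, the decomposition of four-forms by type gives
$$b(\mm)=\dim\End_\hh(\L^2_\CM\mm)+2\dim(\L^{4,0})^\hh+2\dim(\L^{3,1})^\hh.$$
So $b(\mm)=1$ forces $\L^2_\CM\mm$ to be irreducible. By Dynkin's classification (\cite{dy}, \cite[Thm.~3.3]{ms}) and the irreducibility of $\mm$ over $\RM$, either $\mm$ is as in (2) or $\mm=\CM^4$. The last case has the invariant $\det\in\L^{4,0}$, and $b(\CM^2)=1$ is clear.

Consider the remaining entries of (2). An invariant in $\L^{4,0}$ would make $\L^2_\CM\mm$ self-dual, which only happens for $\spin(10)$. There the invariant quadrilinear forms constitute a two-dimensional space. It is spanned by the permutations of $\la p_1\cdot p_2,p_3\cdot p_4\ra$, where $p\cdot p'\in\CM^{10}$ is the symmetric product of half-spinors, so it contains no alternating form. An invariant in $\L^{3,1}$ would force the center of the group to act by $\pm1$, which only happens for $\Sym^2\CM^4$. It would also embed $\L^2_\CM\mm$, of dimension $45$, into $\mm\otimes\bar\mm=1+15+84$, which is impossible. This proves (2).

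\section{Counting invariant four-forms}\label{count}

It remains to treat the case where $V=\mm\otimes\CM=V_\l$ is irreducible. We also write $b(\l)$ for $b(\mm)$. Let $\gg=\hh\otimes\CM$ and let $G$ be the simply connected group of $\gg$. We fix a highest weight vector $v\in V$; its conjugate $\bar v$ has weight $-\l$.

Long roots are normalized to have square length $2$, and $\{a_k\}$ is a corresponding orthonormal basis of $\hh$. The Casimir operator $-\sum a_k^2$ acts on $V$ by $c=|\l|^2+2(\l,\rho)$, and on $\hh$ by $c(\hh)=2h^\vee$, where $h^\vee$ is the dual Coxeter number. If it acts on $W\subset V\otimes V$ by a scalar $c(W)$, then $\sum a_k\otimes a_k$ acts on $W$ by $c-\frac12c(W)$.

Put $\Omega=\sum a_k\wedge a_k$. For $w\in W\subset\so(\mm)$ we have $\sum a_kwa_k=(\frac12c(W)-c)w$, so \eqref{tr} yields
\begin{equation}\label{eig}
\la\Omega,w\wedge w\ra=2\sum_k\la a_k,w\ra^2+(c(W)-2c)|w|^2.
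\end{equation}

\subsection{A Casimir inequality}

\begin{elem}\label{ineq}
If the Casimir operator has an eigenvalue on $\L^2\mm$ in the interval $(2h^\vee,2(\l,\rho)]$, then $b(\l)\ge2$.
\end{elem}
\begin{proof}
Let $W\subset\L^2\mm$ be any submodule with scalar Casimir operator and let $\{w_j\}$ be an orthonormal basis of $W$. Put $T=\sum w_j\otimes w_j$, $\Omega_W=\sum w_j\wedge w_j$ and $N_W=\sum|w_j(v,\bar v)|^2$. Define a linear form on four-forms by $\ell(\Phi)=\frac12\sum_k\Phi(v,a_kv,\bar v,a_k\bar v)$. Then
$$\ell(\Omega_W)=\sum_k\big(T(v,a_kv,\bar v,a_k\bar v)+T(a_kv,\bar v,v,a_k\bar v)+T(\bar v,v,a_kv,a_k\bar v)\big).$$
The first sum is $\sum|w_j(v,a_kv)|^2\ge0$, and the third is $(c-\frac12c(W))N_W$. By the invariance of $T$, the second is
$$-\sum_k\big(T(a_k^2v,\bar v,v,\bar v)+T(a_kv,a_k\bar v,v,\bar v)+T(a_kv,\bar v,a_kv,\bar v)\big).$$
Since $\sum a_kv\otimes a_kv=-|\l|^2v\otimes v$ and $T(v,\bar v,v,\bar v)=-N_W$, this equals $-(\frac12c(W)+|\l|^2)N_W$. Altogether,
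$$\ell(\Omega_W)\ge\big(2(\l,\rho)-c(W)\big)N_W.$$
As $N_\hh>0$ and $\Omega$ is a positive multiple of $\Omega_\hh$, we get $\ell(\Omega)>0$. The eigenspace $W$ given by the hypothesis satisfies $\ell(\Omega_W)\ge0$. It is orthogonal to $\hh$ and $c(W)<2c$, so $\la\Omega,\Omega_W\ra<0$ by \eqref{eig}. Hence $\Omega_W$ is not a multiple of $\Omega\ne0$.
\end{proof}

Let $X$ be the kernel of the bracket $\L^2\hh\to\hh$. The Casimir operator acts on $X$ by $4h^\vee$ (\cite{ko65}, or \eqref{eig} for the adjoint representation). Recall that $\o_i$ is {\em cominuscule} if the simple root $\alpha_i$ has coefficient one in $\theta$.

\begin{ecor}\label{height}
Let $\hh\ne G_2$. Suppose that $\l=\sum\l_i\o_i$ is not a multiple of a cominuscule weight, and that $\l_i\ne1$ whenever $\alpha_i$ is short. If $2(\l,\rho)\ge4h^\vee$, then $b(\l)\ge2$.
\end{ecor}
\begin{proof}
Consider the skew-symmetric endomorphism $\sigma$ of $\gg$ which is $\pm1$ on the root spaces $\gg_\beta$ with $(\beta,\l)=\pm(\theta,\l)$, and zero on the other root spaces and on the Cartan subalgebra. It commutes with the centralizer of $\l$, and the longest element $w_0$ of the Weyl group sends it to $-\sigma$. It vanishes on all simple root spaces because of the assumption on $\l$, so it is not a derivation. Its component $\sigma'$ in $X\otimes\CM$ is therefore non-zero.

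By \cite[Thm.~2.1]{prv}, a vector of weight zero in a finite-dimensional module is the image of $v\otimes\bar v$ under an equivariant map from $V\otimes V$ if and only if it is killed by $E_{\alpha_i}^{\l_i+1}$ for every $i$. The vector $\sigma'$ satisfies this for $\l_i=0$ by invariance. For $\l_i>0$ we have $|(\l_i+1)\alpha_i|^2\ge8$, whereas the weights of $\L^2\gg$ have square length at most $6$. So there is an equivariant $\phi$ with $\phi(v\otimes\bar v)=\sigma'$. Applying $w_0$ gives $\phi(\bar v\otimes v)=-\sigma'$, so $\phi$ is non-zero on $\L^2V$. Now use Lemma \ref{ineq}.
\end{proof}

\subsection{Decomposable weights}
The self-dual dominant weights form a free monoid. We call its generators {\em basic}; they are the self-dual $\o_i$ and the sums of two dual fundamental weights. To a symmetric or skew-symmetric bilinear form $B$ we attach the quadrilinear forms
\begin{equation}\label{xyz}
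x=B(u_1,u_2)B(u_3,u_4),\quad y=B(u_2,u_3)B(u_1,u_4),\quad z=B(u_3,u_1)B(u_2,u_4).
\end{equation}
The group $S_4$ permutes $x,y,z$ through its quotient $S_3$. If $B$ is skew-symmetric, this action is twisted by the signature.

\begin{elem}\label{dec}
Let $\hh$ have rank at least two and let $b(\l)\le1$. Then either $\l\in\{\pi,2\pi\}$ for a basic weight $\pi$, or, up to automorphisms, $\l$ is a multiple of the highest weight of the standard representation of $\so(n)$ or $\sp(n)$.
\end{elem}
\begin{proof}
Assume that the first alternative fails. We choose a decomposition $\l=\mu+\nu$, with $\mu$ basic and $\nu\neq0,\mu$ dominant, and a positive non-dominant root $\beta$ orthogonal to neither $\mu$ nor $\nu$. If some basic weight occurs at least twice in $\l$, we take it for $\mu$ and let $\beta$ be any simple root not orthogonal to $\mu$. Otherwise $\hh\ne\so(5)$, because $\o_1+\o_2$ is symplectic in that case. Then any decomposition works, with $\beta=\alpha_1+\dots+\alpha_{n-1}$ in type $A_n$, $\beta=e_1+e_n$ in type $B_n$, and $\beta=\sum\alpha_i$ in the other types.

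Embed $V$ in $V_\mu\otimes V_\nu$, with $v=v_\mu\otimes v_\nu$. The invariant forms $B_\mu,B_\nu$ have the same symmetry, since $B=B_\mu\otimes B_\nu$ is symmetric. Therefore
$$F=\det\begin{pmatrix}1&1&1\\x_\mu&y_\mu&z_\mu\\x_\nu&y_\nu&z_\nu\end{pmatrix}$$
restricts to an invariant four-form on $V$.

We claim that $F\ne0$. Let $g\in G$ represent a simple reflection which moves $\mu-\nu$. Then $B_\mu(v_\mu,gv_\mu)=B_\nu(v_\nu,gv_\nu)=0$, so $F(v,\cdot,gv,\cdot)=\pm\phi\wedge\psi$, where $\phi=B(v_\mu\otimes gv_\nu,\cdot)$ and $\psi=B(gv_\mu\otimes v_\nu,\cdot)$. On the orbit $Gv$, each of $\phi,\psi$ is a product of two non-zero functions on the irreducible variety $G$. So $\phi,\psi$ are non-zero on $V$. They have different weights, which proves the claim.

Let $v',\bar v'$ be the images of $v,\bar v$ under a representative of the reflection $s_\beta$. Since $s_\beta\mu\ne\pm\mu$ and $s_\beta\nu\ne\pm\nu$, the forms $y_\mu,z_\mu,y_\nu,z_\nu$ vanish on $(v,\bar v,v',\bar v')$. So does $F$, and hence so does every invariant four-form.

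For real $p,q$ consider the two-forms $A_k=B((p\,a_k\otimes1+q\,1\otimes a_k)\,\cdot,\cdot)$. They vanish if one argument is in $\{v,\bar v\}$ and the other in $\{v',\bar v'\}$. The value of the invariant form $\sum A_k\wedge A_k$ on our quadruple is thus a non-zero multiple of $(\xi,s_\beta\xi)$, where $\xi=p\mu+q\nu$. So the span of $\mu,\nu$ is isotropic for a Lorentzian form, and $\nu$ is a multiple of $\mu$.

In particular $\beta=\alpha_i$ is simple, and $(\mu,s_\beta\mu)=0$ reads $|\mu|^2=\frac12|\alpha_i|^2$. A sum of two dual fundamental weights lies in the root lattice of a simply laced algebra and is too long. So $\mu=\o_i$, and the $i$-th diagonal entry of the inverse Cartan matrix is $1$. This characterizes the standard representations of $\so(n)$ and $\sp(n)$, up to automorphisms and low rank isomorphisms.
\end{proof}

\subsection{The action of the symmetric group}
Let $I(V)$ be the $S_4$-module of invariant quadrilinear forms on $V$, and let $E$ be the two-dimensional irreducible representation of $S_4$. Put
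$$n_-=\dim(\Sym^2\L^2V)^\gg,\qquad n_+=\dim(\Sym^2\Sym^2V)^\gg.$$

\begin{elem}\label{s4}
{\rm (a)} One has $3b(\l)=2n_--n_++t$. Here $t=\sum m(\mu)\det w$, the sum runs over the weights $\mu$ of $V$ and Weyl group elements $w$ with $\rho+3\mu=w(\rho+\l)$, and $m(\mu)$ is the multiplicity of $\mu$.

{\rm (b)} If $\frac43c$ is not a Casimir eigenvalue on $\Sym^2V$, then $b(\l)\le n_--\frac12n_+$.
\end{elem}
\begin{proof}
Let $m_0,b,m_E$ be the multiplicities in $I(V)$ of the trivial representation, the signature and $E$. Then $n_-=b+m_E$ and $n_+=m_0+m_E$. A $3$-cycle has trace $m_0+b-m_E$ on $I(V)$. This trace is also the integral of $\chi_V(g^3)\chi_V(g)$ over the compact group, which equals $t$ by Weyl's character formula. This proves (a).

Let $C_{ij}$ be the operator $\sum a_k\otimes a_k$ acting on the $i$-th and $j$-th arguments. On $I(V)$ we have $C_{12}=C_{34}$ and $C_{12}+C_{13}+C_{14}=c$. If $f\in I(V)$ is symmetric, then $C_{12}f\in\Sym^2\Sym^2V$. If $C_{12}f$ is symmetric too, then $C_{12}f=\frac c3f$, so $f=0$ by hypothesis. Thus $2m_0\le n_+$, and $b=n_--n_++m_0$ gives (b).
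\end{proof}

Part (b) is modelled on the multiplicity inequalities for irreducible representations of the modular group \cite{we}.

\section{The remaining representations}\label{cases}

\subsection{Cominuscule weights}
The self-dual cominuscule weights $\pi$ correspond to the Hermitian symmetric spaces $G/P$ of tube type. If $r$ denotes the rank of $G/P$, they are $\o_r$ for $\su(2r)$ and $\sp(r)$, the half-spin weights of $\so(4r)$, $\o_1$ for $\so(n)$ (with $r=2$), and $\o_7$ for $E_7$ (with $r=3$).

\begin{epr}\label{tube}
As $S_4$-modules, $I(V_{k\pi})\cong\Sym^r\Sym^kE$. The representation $V_{k\pi}$ is orthogonal if and only if $kr$ is even. In this case $b(k\pi)=1$ if and only if $\{k,r\}$ is one of $\{2,3\}$, $\{2,4\}$, $\{1,6\}$, $\{1,8\}$, $\{1,10\}$.
\end{epr}
\begin{proof}
We use two standard facts. First, $G/P$ is the conformal compactification of the complexification of a simple Euclidean Jordan algebra of rank $r$ \cite{fk}. The diagonal elements for a Jordan frame have as closure an orbit $(\mathbb P^1)^r$ of $\SL_2^r$. Its cone spans a non-degenerate subspace $(\Sym^k\CM^2)^{\otimes r}\subset V_{k\pi}$, whose factors are permuted by the Weyl group. This gives the parity statement. Second, $V_{k\pi}\otimes V_{k\pi}$ is a sum of $\binom{k+r}r$ distinct irreducible representations \cite{li}.

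A generic triple of points of $G/P$ can be moved to $(0,1,\infty)$, and a generic fourth point can then be diagonalized by the spectral theorem. So $I(V_{k\pi})$ restricts injectively to the above subspace. Since $I(\Sym^k\CM^2)=\Sym^kE$, the image lies in $\Sym^r\Sym^kE$, and the dimensions agree.

Let $\beta(k,r)$ be the multiplicity of the signature in this module. By Hermite reciprocity it is symmetric in $k,r$, so we may assume that $r$ is even. Then $\Sym^rE$ contains an invariant. Multiplying by it in $\Sym(\Sym^rE)$ shows that $\beta(k,r)$ is non-decreasing in $k$. We have
\begin{equation}\label{molien}
\sum_d\beta(1,d)q^d=\frac{q^3}{(1-q^2)(1-q^3)},
\end{equation}
so $\beta(1,r)=\lfloor r/6\rfloor$. As $\Sym^2E$ is the permutation representation of $S_3$, $\beta(k,2)$ counts the triples of distinct non-negative integers with sum $k$, up to order. It equals $0,0,1,1,2$ for $k=1,\dots,5$. Hence $\beta(2,4)=1$, and $\beta(2,r)\ge2$ for $r\ge6$. Finally $\beta(3,4)\ge2$, because $\Sym^3E$ contains both an invariant and the signature.
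\end{proof}

\subsection{Exterior powers}
We use the first fundamental theorem of invariant theory \cite{weyl}. Invariants of $\mathrm O(n)$, $\mathrm{Sp}(n)$ and $\mathrm{GL}(n)$ are spanned by complete contractions. For $\mathrm{SO}(n)$ one must add the contractions involving one determinant. We shall often use that a quadrilinear form fixed by an odd permutation has zero alternation.

\begin{elem}\label{ten}
One has $b\ge2$ for $\L^4\RM^{10}$ and for the representation $V_{\o_1+\o_6}$ of $E_6$.
\end{elem}
\begin{proof}
Let $\Sigma$ be a half-spin representation of $\spin(10)$. Define $x=\la p_1\cdot p_2,p_3\cdot p_4\ra$ on $\Sigma$, and let $y,z$ be its permutations as in \eqref{xyz}. Then $x+y+z=0$ because $p\cdot p$ is isotropic. Define $x',y',z'$ similarly on $\Sigma^*$. The determinant $F$ with rows $(1,1,1)$, $(x,y,z)$, $(x',y',z')$ is an invariant four-form on $\Sigma\otimes\Sigma^*\supset\L^4\CM^{10}$.

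Label the weights $\frac12(\pm1,\dots,\pm1)$ of $\Sigma$ by the positions of their minus signs. Two weight vectors have non-zero product exactly when their labels differ in four positions. Take weight vectors $p_1,\dots,p_4$ with labels $\emptyset,2345,12,1345$. Take $q_1,\dots,q_4\in\Sigma^*$ dual to the weight vectors with labels $1245,13,35,24$. Then $z=y'=0$ and $xx'\ne0$, so $F=3xx'\ne0$ on the vectors $p_i\otimes q_i$. These have weights
$$(1,1,0,1,1),\quad(1,-1,0,-1,-1),\quad(-1,-1,1,0,1),\quad(-1,1,-1,0,-1),$$
so they lie in $\L^4\CM^{10}$. No sum of two of these weights is zero or a root, so $\Omega$ vanishes on the quadruple. Since $\Omega\ne0$ by Remark \ref{zero}, we get $b\ge2$.

For $E_6$, use the cross product $\Sym^2\CM^{27}\to(\CM^{27})^*$ and its dual. Put $x=(p_1\times p_2)\times(p_3\times p_4)\in\CM^{27}$, define $x'$ dually, and evaluate products in the determinant by the duality pairing. On the summand $\Sigma$ of $\CM^{27}=\CM\oplus\Sigma\oplus\CM^{10}$, the new $x$ is the old one times a generator of $\CM$. The same quadruple therefore applies.
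\end{proof}

\begin{epr}\label{ext}
Let $d\ge3$.
\begin{enumerate}
\item For $n>2d$, $b(\L^d\RM^n)=1$ if and only if $d=3$, $n\ne8,12$, or $d=4$, $n\ne10$.
\item For even $d<n$, $b(\L^d_0\HM^n)=1$ if and only if $d=4$.
\item For even $d<n$, the representation $\L_0^{d/2,d/2}\CM^n$ has $b=1$ if and only if $d=4$.
\end{enumerate}
Moreover $b(2\theta)=1$ for $\su(n)$, $n\ge3$, and for $\sp(n)$, $n\ge2$.
\end{epr}
\begin{proof}
In the three cases $V\subset\L^dU\subset U^{\otimes d}$, where $U$ is $\CM^n$, $\CM^{2n}$ or $\CM^n\oplus(\CM^n)^*$ with its natural bilinear form. For $i+j+k=d$ let $f_{ijk}$ be the restriction to $V$ of $(i!j!k!)^{-2}x^{\otimes i}\otimes y^{\otimes j}\otimes z^{\otimes k}$. The group $S_4$ acts on these forms by permuting the indices.

{\em Lower bounds.} Let $U_1,\dots,U_d$ be mutually orthogonal subspaces of $U$, and let $u_m=u_m^1\wedge\dots\wedge u_m^d\in V$ with $u_m^p\in U_p$. Expanding the wedge products, in which the signs cancel in pairs, gives
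$$\sum f_{ijk}(u_1,\dots,u_4)\,\xi^i\eta^j\zeta^k=\prod_{p=1}^d(\xi x+\eta y+\zeta z)(u_1^p,\dots,u_4^p).$$
Thus $b$ is at least the multiplicity of the signature in the $S_3$-module generated by such products.

In case (1), take for $U_p$ Euclidean planes. Each factor can be made equal to any of $\xi,\eta,\zeta$, so all monomials occur and $b\ge2$ for $d\ge5$.

In the other cases take hyperbolic planes with bases $e,f$; in case (3), $e\in\CM^n$ and $f\in(\CM^n)^*$. Since $n>d$, one of the $U_p$ may be a sum of two such planes. The $u_m$ below are extremal weight vectors of $V$.

In case (2), the permutations of $(e,f,e,f)$ give the differences of $\xi,\eta,\zeta$, and those of $(e,f,e',f')$ give the variables themselves. We obtain $\Sym^dE\oplus(\xi+\eta+\zeta)\Sym^{d-1}E$, so $b\ge2$ for $d\ge6$ by \eqref{molien}.

In case (3), put $P=\eta+\zeta$, $Q=\xi+\zeta$, $R=\xi+\eta$. Two planes filled with $(e,e,f,f)$ and $(f,f,e,e)$ give $P^2$. Two planes filled with $(e,f,f,e)$ and $(f,e,e,f)$ give $Q^2$. Replacing the last quadruple by $(f,e,e',f')$ gives $Q\xi$. We obtain $P^{d-2}Q^2$ and $P^{d-2}Q(Q+R-P)$, whose alternations are independent for $d\ge6$.

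{\em Upper bounds for $\so(n)$ and $\sp(n)$.} Contractions within one argument vanish. In a regular loopless graph on four vertices, opposite edges have equal multiplicities. So the $f_{ijk}$ span the invariants of $\mathrm O(n)$ and $\mathrm{Sp}(n)$. For $d=3,4$ only the orbit of $f_{d-1,1,0}$ has a non-zero alternation. The same holds for $\Sym^4\CM^{2n}=V_{2\theta}$.

For $\so(n)$ it remains to consider the invariants involving a determinant. They require $n$ to be even, and consist of $e=2d-n/2$ contractions between different arguments, followed by the wedge product.

Let $d=3$. For $n=12$ the wedge product is alternating. It is odd under $\mathrm O(12)$ while $\Omega$ is even, so $b\ge2$. For $n=10$ the invariant is symmetric in the two contracted arguments. The case $n=8$ is excluded by Lemma \ref{dec}.

Let $d=4$. The case $n=10$ is Lemma \ref{ten}. If two arguments are not contracted, the invariant is symmetric in them. This leaves $n=12$ and the contraction patterns $(12)(13)$ and $(12)(34)$. The first is symmetric in the arguments $2$ and $3$. The second is a combination of patterns of the first kind: apply $e_j\lrcorner$ to the $13$-form $\sum_i(e_i\lrcorner u_1)\wedge(e_i\lrcorner u_2)\wedge(e_j\lrcorner u_3)\wedge u_4=0$ and sum over $j$.

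{\em Upper bounds for $\su(n)$.} Both $\L^{2,2}_0$ and $V_{2\theta}$ lie in $\Sym^2\End(\CM^n)$. A complete contraction corresponds to a loopless directed graph on four vertices with all in- and out-degrees equal to $2$. Such a graph is the union of two fixed point free permutations $\sigma,\tau$. Up to sign, the contraction is the tensor product of the trace forms attached to $\sigma$ and $\tau$. This product depends only on the unordered pair $\{\sigma,\tau\}$, on which $S_4$ acts by conjugation.

If $\sigma,\tau$ are powers of one $4$-cycle, the pair is fixed by that cycle. Two distinct double transpositions are exchanged by a transposition, and so are two $4$-cycles generating different groups. The remaining twelve pairs form one orbit. Hence $b\le1$.
\end{proof}

\subsection{Cartan squares}

\begin{epr}\label{square}
One has $b(2\o_2)=1$ for $\so(n)$, $n\ge7$, and for $\sp(n)$, $n\ge3$. One has $b(2\theta)=1$ for $F_4,E_6,E_7,E_8$.
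\end{epr}
\begin{proof}
In the classical cases $V$ is spanned by the squares of the elements $A=u\wedge u'$, where $u,u'$ span an isotropic plane. Apart from determinants, an invariant four-form evaluated on $A_1^2,\dots,A_4^2$ is a polynomial in the $2\times2$ matrices $M_{jk}$ of products between vectors of different planes. We regard their entries as independent variables. By averaging, we may assume that the polynomial is $\SL_2^4$-invariant and alternating.

The degrees in $M_{12},M_{23},M_{31}$ equal those in $M_{34},M_{14},M_{24}$ and add up to $4$. Write $[ij\cdots]$ for $\tr(A_iA_j\cdots)$, viewing the $A_i$ as endomorphisms. By the Cauchy and Clebsch--Gordan formulas, the spaces of invariants with the degrees below have dimensions $1,1,2,4$, and bases are:
$$\begin{array}{ll}
(4,0,0):&[12]^2[34]^2;\\
(3,1,0):&[12][34][1234];\\
(0,2,2):&[13][24][14][23],\ \ [1324]^2;\\
(2,1,1):&[12][34][1324],\ \ [123][124][34],\ \ [134][234][12],\ \ [1234][2134].
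\end{array}$$
Independence is seen by letting one or both of two opposite matrices have rank one. Outside the second row, all these elements are fixed by the transposition of $1$ and $2$. So there is at most one alternating invariant.

A determinant can only occur for $\so(8)$, as there are eight vectors and $n$ must be even. It is symmetric in the four planes. Its cofactor is a combination of permutations of $[12][34]$ and $[1324]$, which are fixed by transpositions. So it contributes nothing.

In the exceptional cases we reduce to $\so(8)$, as suggested by the fact that four generic extremal elements generate $D_4$ \cite{csuw}. Let $\dd\cong\so(8,\CM)$ be generated by long root spaces, and write $\gg=\dd\oplus\qq$. The weights of $\qq$ pair to $0,\pm1$ with the coroots of $\dd$, so $\qq$ is a sum of trivial and $8$-dimensional modules. Let $O'\subset O$ be the orbits of long root vectors in $\dd$ and $\gg$.

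On an $8$-dimensional summand $U$, each $p\in O'$ is skew-symmetric with image an isotropic plane. For generic $p_1,\dots,p_4\in O'$ these planes span $U$, so $U\to\bigoplus p_iU$ is injective, hence bijective. It follows that $G\times(O')^4\to O^4$ has surjective differential at a generic point, and so is dominant. As the squares of elements of $O$ span $V_{2\theta}$, invariant four-forms restrict injectively to the Cartan square of $\dd$.
\end{proof}

\subsection{Spin representations}
The half-spin representations of real type are covered by Proposition \ref{tube}.

\begin{epr}\label{spin}
For $m\ge1$ one has $b(\Sigma_{8m-1})=\lfloor(2m+1)/3\rfloor$ and $b(\Sigma_{8m+1})=\lfloor2m/3\rfloor$. These are equal to $1$ exactly for $\Sigma_7,\Sigma_{15},\Sigma_{17}$.
\end{epr}
\begin{proof}
We have $\Sigma_{2r+1}^{\otimes2}=\bigoplus_{j=0}^r\L^j\CM^{2r+1}$, and the $j$-th summand is skew-symmetric exactly when $r-j\equiv1,2\bmod4$. So $2n_--n_+$ is $2m$ for $r=4m-1$ and $2m-1$ for $r=4m$. By Lemma \ref{s4}(a) it suffices to show that $|t|\le1$.

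The coordinates of $\rho$ are $j-\frac12$ and those of $\rho+\l$ are $j$, for $1\le j\le r$. So a weight contributing to $t$ amounts to a permutation of $\{1,\dots,r\}$ sending each $j$ to $j+1$ or $|j-2|$. The bipartite graph of these choices has no cycle. Indeed, if $j$ were the largest source on a cycle, the cycle would pass through the target $j+1$, whose only other possible neighbor is $j+3$. A forest has at most one perfect matching, and all weights have multiplicity one.
\end{proof}

\subsection{Exceptional Lie algebras}

\begin{elem}\label{X}
For $\hh=F_4,E_6,E_7,E_8$ one has $b(X)\ge2$.
\end{elem}
\begin{proof}
View $A\in X$ as a skew-symmetric endomorphism of $\hh$. Let $q_A$ be the symmetric trilinear form with $q_A(z,z,z)=\tr(A\,\ad_z^3)$, and let $\varphi=([\cdot,\cdot],\cdot)$. The invariant
$$f(A_1,\dots,A_4)=\sum_{i,j,k}\varphi(a_i,a_j,a_k)\,q_{A_1}(A_2a_i,A_3a_j,A_4a_k)$$
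is alternating in its last three arguments.

Choose commuting subalgebras $\kk_1\cong\su(3)$ and $\kk_2\cong\su(2)$, and put $u=i\,\mathrm{diag}(1,0,-1)\in\kk_1$. The map $\ad_u^3$ is not a derivation of $\kk_1$. So its component $A_1\in\L^2\kk_1$ orthogonal to $\ad\,\kk_1$ lies in $X$ and satisfies $q_{A_1}(u,u,u)\ne0$. Let $A_{j+1}=u\wedge y_j\in X$, where $y_1,y_2,y_3$ is an orthonormal basis of $\kk_2$.

All four endomorphisms take values in $\kk_1\oplus\kk_2$. On this subspace $q_{A_j}$ vanishes for $j\ge2$, and $q_{A_1}$ only depends on the components in $\kk_1$. The alternation of $f$ on our quadruple is thus a non-zero multiple of $\varphi(y_1,y_2,y_3)q_{A_1}(u,u,u)\ne0$.

On the other hand, $\kk_1$ and $[\hh,\kk_1]$ are orthogonal to $\kk_2$. Hence $\la aA_1,A_j\ra=0$ for $a\in\hh$ and $j\ge2$, so the non-zero form $\Omega$ vanishes on the quadruple.
\end{proof}

\begin{epr}\label{exc}
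One has $b=1$ for the weights $\o_1,2\o_1,2\theta$ of $G_2$, $2\o_4$ of $F_4$, $\o_6$ of $E_7$ and $\o_1$ of $E_8$. For the weight $\o_3$ of $F_4$ one has $b\ge3$.
\end{epr}
\begin{proof}
For $G_2$ it is well known that $\L^4\RM^7=1+7+27$. We quote the following standard decompositions (see \cite{mpr}, or the plethysm functions of \cite{lie}). Representations are denoted by their dimensions. The first line of each entry is $\L^2V$ and the second is $\Sym^2V$.
\begin{center}\footnotesize
\begin{tabular}{|l|l|c|}
\hline
$V$ & & $n_\mp$\\ \hline\hline
$G_2$, $27$ & $7+14+64+77+189$ & 5\\
& $1+2\cdot27+64+77'+182$ & 7\\ \hline
$G_2$, $77'$ & $14+77+189+273+378+448+1547$ & 7\\
& $1+27+2\cdot77'+182+448+714+729+748$ & 10\\ \hline
$F_4$, $273$ & $52+2\cdot273+1053+1274+4096+10829+19278$ & 9\\
& $1+26+2\cdot324+1053+1053'+2652+4096+8424+19448$ & 11\\ \hline
$F_4$, $324$ & $52+273+1053+1274+4096+10829+34749$ & 7\\
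& $1+26+2\cdot324+1053'+2652+4096+8424+16302+19448$ & 11\\ \hline
$E_7$, $1539$ & $133+1463+8645+40755+152152+980343$ & 6\\
& $1+2\cdot1539+7371+40755+150822+365750+617253$ & 9\\ \hline
$E_8$, $3875$ & $248+30380+779247+6696000$ & 4\\
& $1+3875+27000+147250+2450240+4881384$ & 6\\ \hline
\end{tabular}
\end{center}
For $V=27,324,1539,3875$ the number $\frac43c$ is $\frac{112}9,\frac{104}3,\frac{224}3,128$. The Casimir eigenvalues on $\Sym^2V$ lie in $\frac13\ZM$ for $G_2$ and in $\ZM$ for $F_4$ and $E_7$. For $E_8$ they are $0,96,124,144,180,200$. So Lemma \ref{s4}(b) gives $b\le1$ in these four cases.

For $V=77'=V_{2\theta}$ we use coordinates in the basis $\o_1,\o_2$. The Weyl orbit of $\rho+\l=(1,3)$ consists of
$$\pm(1,3),\ \pm(11,-4),\ \pm(10,-7)\quad\hbox{and}\quad\pm(-1,4),\ \pm(-11,7),\ \pm(-10,3),$$
with signs $+$ and $-$ respectively. Only $(-11,4)$ and $(-11,7)$ are congruent to $\rho$ modulo $3$. The corresponding weights $\mu$ are conjugate to $\o_1+\o_2$ and $2\o_1$, and have multiplicities $1$ and $2$. So $t=-1$ and $b=1$.

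For $V=273$ we use the usual orthonormal coordinates, with $2\rho=(11,5,3,1)$ and $\rho+\l=(7,3,2,1)$. The non-zero weights are the short roots (multiplicity $5$), the long roots (multiplicity $2$) and the vectors of square length $3$ (multiplicity $1$). Comparing lengths, a weight contributing to $t$ satisfies $3|\mu|^2+(\mu,2\rho)=8$. The solutions fall into three groups:
\begin{itemize}
\item $e_2$, $e_2-e_3$ and $e_3-e_4$, for which $\rho+3\mu$ is singular;
\item $\frac12(1,-1,1,1)$, for which $\rho+3\mu=(7,1,3,2)$, contributing $+5$;
\item $(0,-1,1,1)$, $\frac12(1,-3,1,-1)$ and $\frac12(1,-1,-3,1)$, of multiplicity one.
\end{itemize}
Hence $t\ge2$ and $3b\ge18-11+2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Propositions \ref{tube}, \ref{ext}, \ref{square}, \ref{spin} and \ref{exc} show that every entry of the table has $b=1$. Conversely, let $b(\l)=1$. By Proposition \ref{tube} we may assume that $\l$ is not a multiple of a cominuscule weight. By Lemma \ref{dec}, $\l$ is $\pi$ or $2\pi$ for a basic weight $\pi$, or $\l=k\o_1$ for $\sp(n)$. The values of $2(\pi,\rho)$ are as follows.
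\begin{center}\small
\begin{tabular}{|l|c|l|l|}
\hline
$\hh$ & $h^\vee$ & $\pi$ & $2(\pi,\rho)$\\ \hline\hline
$\su(n)$ & $n$ & $\o_d+\o_{n-d}$ & $2d(n-d)$\\ \hline
$\so(n)$ & $n-2$ & $e_1+\dots+e_d$ & $d(n-d-1)$\\ \hline
$\sp(n)$ & $n+1$ & $\o_d$ & $d(2n+1-d)/2$\\ \hline
$F_4$ & $9$ & $\o_1,\dots,\o_4$ & $16,30,21,11$\\ \hline
$E_6$ & $12$ & $\o_2,\ \o_1+\o_6,\ \o_4,\ \o_3+\o_5$ & $22,32,42,60$\\ \hline
$E_7$ & $18$ & $\o_1,\dots,\o_6$ & $34,49,66,96,75,52$\\ \hline
$E_8$ & $30$ & $\o_1,\dots,\o_8$ & $92,136,182,270,220,168,114,58$\\ \hline
\end{tabular}
\end{center}

Let $\l=k\o_1$ for $\sp(n)$, $n\ge2$. Then $k$ is even, and Corollary \ref{height} excludes $k\ge6$. We are left with $\theta$, which has $b=0$, and $2\theta$.

Let $\l=2\pi$. Both possibilities for $G_2$ are in the table of Theorem \ref{main}. If $\pi$ is the spin weight of $\so(2r+1)$, then $V=\L^r\CM^{2r+1}$ is covered by Proposition \ref{ext}. In the other cases Corollary \ref{height} gives $2(\pi,\rho)<2h^\vee$. This leaves $\pi=\theta$, the weights $\o_1,\o_2$ of $\sp(n)$, the weight $\o_4$ of $F_4$, and the weight $\o_3$ of $\sp(4)$.

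Only the last one has to be excluded. For $\sp(4)$ we have $\Sym^2V_{\o_3}=V_{2\o_1}\oplus V_{\o_1+\o_3}\oplus V_{2\o_3}$. Multiply the projection onto $W=V_{\o_1+\o_3}$ by the symplectic form of $V_{\o_3}$. This gives a map $\L^2V_{2\o_3}\to W$, which is non-zero on a generic pair of vectors in $Gv$. Since $2h^\vee=10$, $c(W)=16$ and $2(\l,\rho)=18$, Lemma \ref{ineq} applies.

Finally let $\l=\pi$. For classical $\hh$, either $\mm$ occurs in Remark \ref{zero} or it is covered by Propositions \ref{ext} and \ref{spin}. For exceptional $\hh$, Corollary \ref{height} excludes $\o_3+\o_5$ for $E_6$, $\o_4$ for $E_7$ and $\o_2,\dots,\o_6$ for $E_8$. The weights $\o_2,\o_5$ of $E_7$ are symplectic. Lemma \ref{X} excludes $\o_2,\o_4,\o_3,\o_7$ for $F_4,E_6,E_7,E_8$ respectively. The remaining weights are treated in Remark \ref{zero}, Lemma \ref{ten} and Proposition \ref{exc}. \qed

\section{Reducible representations}\label{reducible}

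We keep the assumption that $\mm$ has no trivial summand. For an outer direct sum $(\hh'\oplus\hh'',\mm'\oplus\mm'')$ one has
$$b(\mm)=b(\mm')+b(\mm'')+\dim(\L^2\mm')^{\hh'}\dim(\L^2\mm'')^{\hh''}.$$
The next result therefore completes the classification for $b\le1$.

\begin{ath}\label{red}
Let $\mm$ be faithful and reducible, but not an outer direct sum. Then $b(\mm)\ge1$. Equality holds if and only if either $\hh=\uu(1)$ and $\dim\mm=4$, or $\hh$ is simple and $\mm$ is a sum of two irreducible $s$-representations which, up to automorphisms, is none of
$$\mm_1\oplus\mm_1\ \hbox{ with }\hh\ne\so(\mm_1),\qquad\Sigma^+_{16}\oplus\Sigma^-_{16},\qquad\so(n)\oplus\Sym^2_0\RM^n,\qquad\sp(n)\oplus\L^2_0\HM^n.$$
\end{ath}
\begin{proof}
Decompose $\mm=\bigoplus\mm_i$ into irreducibles and put $e_{ij}=\dim(\L^2\mm_i\otimes\L^2\mm_j)^\hh$. Then $b(\mm)\ge\sum b(\mm_i)+\sum_{i<j}e_{ij}$. The graph with edges given by $e_{ij}>0$ is connected, since otherwise Goursat's Lemma would split $(\hh,\mm)$. So $b(\mm)\ge1$, and equality forces two summands, both with $b(\mm_i)=0$.

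By Theorem \ref{bound} the image of $\hh$ in each $\so(\mm_i)$ is then simple or one-dimensional, and by Goursat's Lemma it is isomorphic to $\hh$. The case of $\uu(1)$ is clear. For simple $\hh$ we have
$$b(\mm)=e_{12}+\dim\Hom_\hh(\mm_2,\L^3\mm_1)+\dim\Hom_\hh(\mm_1,\L^3\mm_2).$$
Since $\Omega=0$ on $\mm_i$, equation \eqref{eig} shows that the Casimir operator acts on $\hh^\perp\subset\L^2\mm_i$ by $2c(\mm_i)$, and that
\begin{equation}\label{ratio}
c(\hh)/c(\mm_i)=2-\dim\mm_i/\dim\hh.
\end{equation}
So $e_{12}=1$ unless $\dim\mm_1=\dim\mm_2$. By Remark \ref{zero}, equal dimensions occur only for isomorphic summands, for $\Sigma_{16}^\pm$, and for pairs related by triality. For the triality pairs the modules $\hh^\perp$ are zero, or irreducible with different highest weights. For $\Sigma^\pm_{16}$ both are $\L^6\RM^{16}$. Thus $e_{12}>1$ exactly in the first two exceptions. As $\RM^n\not\subset\L^3\RM^n$ for $n\ne4$, we may now assume $\mm_1\not\cong\mm_2$.

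Suppose that $\mm_2\subset\L^3\mm_1$. The orthogonal complement of $\hh\wedge\mm_1$ in $\L^3\mm_1$ lies in $\hh^\perp\otimes\mm_1$. All operators $C_{ij}$ vanish on it, so its Casimir eigenvalue is $3c(\mm_1)$. Hence either $c(\mm_2)=3c(\mm_1)$ or $\mm_2\subset\hh\otimes\mm_1$. In the first case \eqref{ratio} gives $3\dim\mm_2=\dim\mm_1+4\dim\hh$. This only holds for $\so(3)\oplus\Sym^2_0\RM^3$.

In the second case the two highest weights differ by a root. Outside the last two exceptions, this leaves $\RM^n$ paired with $\so(n)$ or $\Sym^2_0\RM^n$, the pair $\L^2_0\HM^4,\L^4_0\HM^4$, and the pair $26,52$ of $F_4$. These are ruled out by
$$36\otimes27=27+36+315+594,\qquad52\otimes26=26+273+1053,$$
and by the fact that, for $n\ge5$, $\so(n)\otimes\RM^n$ is the sum of $\RM^n$, $\L^3\RM^n$ and the Cartan product. (The pair $\RM^5,\so(5)$ is the last exception with $n=2$.)

Conversely, consider the last two exceptions. The alternating sum of the products of three matrices in $\hh$ is self-adjoint. On a basis of the standard $\so(3)\subset\so(n)$ or $\sp(1)\subset\sp(n)$ it is a non-zero multiple of a projection. For $\hh\neq\so(3)$ this gives a non-zero map from $\L^3\hh$ to $\Sym^2_0\RM^n$, respectively $\L^2_0\HM^n$. For $\so(3)$ we have $\L^3\RM^5\cong\L^2\RM^5\supset\so(3)$. So $b(\mm)\ge2$ in these cases.
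\end{proof}

\begin{thebibliography}{99}
\bibitem{csuw} A. M. Cohen, A. Steinbach, R. Ushirobira, D. Wales, {\em Lie algebras generated by extremal elements}, J. Algebra {\bf 236} (2001), 122--154.
\bibitem{dy} E. B. Dynkin, {\em Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) {\bf 6} (1957), 245--378.
\bibitem{fk} J. Faraut, A. Kor\'anyi, {\em Analysis on symmetric cones}, Oxford University Press, 1994.
\bibitem{ghv} W. Greub, S. Halperin, R. Vanstone, {\em Connections, curvature, and cohomology}, Vol.~III, Academic Press, 1976.
\bibitem{hz} E. Heintze, W. Ziller, {\em Isotropy irreducible spaces and $s$-representations}, Differential Geom. Appl. {\bf 6} (1996), 181--188.
\bibitem{ko56} B. Kostant, {\em On invariant skew-tensors}, Proc. Nat. Acad. Sci. USA {\bf 42} (1956), 148--151.
\bibitem{ko65} B. Kostant, {\em Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology {\bf 3} (1965), suppl.~2, 147--159.
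\bibitem{lie} M. A. A. van Leeuwen, A. M. Cohen, B. Lisser, {\em LiE, a package for Lie group computations}, CAN, Amsterdam, 1992.
\bibitem{li} P. Littelmann, {\em On spherical double cones}, J. Algebra {\bf 166} (1994), 142--157.
\bibitem{mpr} W. G. McKay, J. Patera, D. W. Rand, {\em Tables of representations of simple Lie algebras, Vol.~I: Exceptional simple Lie algebras}, CRM, Montr\'eal, 1990.
\bibitem{ms} A. Moroianu, U. Semmelmann, {\em Invariant four-forms and symmetric pairs}, Ann. Global Anal. Geom. {\bf 43} (2013), 107--121; arXiv:1202.3407.
\bibitem{ms26} A. Moroianu, U. Semmelmann, {\em Conformal Killing $2$-forms on compact symmetric spaces}, arXiv:2609.21773.
\bibitem{pa} D. I. Panyushev, {\em The exterior algebra and ``spin'' of an orthogonal $\gg$-module}, Transform. Groups {\bf 6} (2001), 371--396.
\bibitem{prv} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, {\em Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. {\bf 85} (1967), 383--429.
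\bibitem{si} J. Simons, {\em On the transitivity of holonomy systems}, Ann. of Math. {\bf 76} (1962), 213--234.
\bibitem{we} B. W. Westbury, {\em On the character varieties of the modular group}, preprint, Nottingham, 1995.
\bibitem{weyl} H. Weyl, {\em The classical groups}, Princeton University Press, 1939.
\end{thebibliography}

\end{document}
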